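# Second-order growth of reinforced Galton–Watson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a reinforced Galton–Watson process, an individual may copy the offspring number of a random forebear. Bertoin and Mallein found a regime in which the population can survive while being negligible compared with its mean. We determine the size $Z_n$ of generation $n$ in this regime to second order, almost surely on survival. The answer undergoes a phase transition governed by an exponent $\beta\in(0,1)$. If $\beta<1/3$, the correction to the linear growth of $\log Z_n$ is a deterministic multiple of $n^{1/3}$. If $\beta>1/3$, it is random and of order $n^{\beta+o(1)}$, so that no Seneta–Heyde norming exists, although offspring numbers are bounded.

## 1. Introduction

Fix a finitely supported probability measure $\nu$ on $\mathbb Z_+$ and a parameter $q\in(0,1)$. For a vertex $v$ at generation $|v|\ge1$ of a rooted tree, let $\mu_v$ be the empirical distribution of the offspring numbers of its $|v|$ forebears. In the *reinforced Galton–Watson tree*, the root reproduces according to $\nu$, and every other vertex $v$ according to $q\mu_v+(1-q)\nu$. We study the number $Z_n$ of vertices at generation $n$.

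Without reinforcement, the Kesten–Stigum theorem says that a surviving population stays within a random constant factor of its mean. Even for unbounded offspring laws with finite mean, the Seneta–Heyde theorem provides a deterministic sequence with this property; see [1].

The reinforced model is due to Bertoin and Mallein [3], who computed the growth rate $m_{\nu,q}$ of $\mathbb E Z_n$. In [4] they showed that the relevance of this rate depends on
$$m_*=k_*\big(q+(1-q)\nu(k_*)\big),$$
where $k_*$ is the largest offspring number. Given that the root has $k_*$ children, $Z_n/m_{\nu,q}^n$ has a nontrivial limit if $m_*>1$, and tends to $0$ in probability otherwise. In [5] they proved that the process can survive under an entropy condition, written $\phi^*>0$ below. These works leave open the size of a surviving population when
$$m_*<1\quad\text{and}\quad \phi^*>0. \tag{H}$$
This regime contains, for instance, every supercritical $\nu$ with $k_*\nu(k_*)<1$ as soon as $q$ is small.

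Our main result, Theorem 4.1, answers this question to second order throughout (H). There are $\gamma>0$ and $\beta\in(0,1)$ such that, almost surely on survival,
$$\log Z_n=\gamma n+\begin{cases}-(C+o(1))\,n^{1/3}&\text{if }\beta<1/3,\\ (W+o(1))\,w(1/n)&\text{if }\beta>1/3.\end{cases}$$
Here $C>0$ is given by an Airy-type formula, $w(1/n)$ is regularly varying with index $\beta$, and $W$ is a non-degenerate random variable. The case $\beta=1/3$ is also settled. All three cases occur with offspring numbers $1$ and $2$ alone.

The reason is the following. The forebears of a typical individual have, for a long time, empirical distributions at the very edge of those present in the population. An advantage gained there at generation $l$ is amplified by about $(n/l)^\beta$ at generation $n$. Staying near the edge costs about $l^{-2/3}$ at generation $l$. The sum $\sum_{l\le n}(n/l)^\beta l^{-2/3}$ is dominated by late generations if $\beta<1/3$, and by the first few if $\beta>1/3$.

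The path functional that we use comes from the large deviation principle of [7], in the form given in [5]. Describing almost sure growth by a variational problem with a no-extinction constraint is a known principle [2, 8]. The Airy correction was found for the maximum of time-inhomogeneous branching Brownian motions and random walks in [12, 13, 14]. From Mallein [13] we borrow the use of a monotone Lipschitz Lagrange multiplier (see also [10]) and the decomposition into blocks of length $n^{2/3}$. In these works the inhomogeneity is prescribed and the multiplier is bounded. Here the inhomogeneity is created by the lineage itself, and the multiplier has a singularity which causes the transition. The search for a Lyapunov function in Section 3 was suggested by the theory of symmetric variational problems [11], and Lemma 4.4 is in the spirit of the cut-off of [6].

Section 2 contains preliminaries. Section 3 studies optimal lines of descent and a spine that follows them. The main result is stated and proved in Section 4. Section 5 discusses what happens outside (H).

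## 2. Preliminaries

### 2.1. Types

Let $S$ be the set of positive integers charged by $\nu$, with $k_0=\min S<k_*=\max S$, and let $\mathcal P$ be the set of probability vectors on $S$. We write $|\cdot|$ for the $\ell^1$ norm on $\mathbb R^S$ and $\delta_k$ for the basis vectors. The letters $c,C$ denote positive constants that may change from line to line.

The *type* of $v$ is $x_v=|v|\mu_v$, and $N(x)$ is the number of individuals of type $x$. An individual of type $x$ has $k\in S$ children, all of type $x+\delta_k$, with probability $p_k(x/|x|)$, where
$$p_k(\psi)=q\psi_k+(1-q)\nu(k).$$
We write $\mathcal F_l$ for the $\sigma$-field of the tree up to generation $l$. For $\eta,\psi\in\mathcal P$, set
$$f(\eta,\psi)=\sum_k\eta_k\log\frac{k\,p_k(\psi)}{\eta_k},\qquad \phi(\psi)=f(\psi,\psi),\qquad \phi^*=\max_{\mathcal P}\phi=\phi(\rho^*).$$
In the notation of [5, Section 5], $\phi^*=-\min J$. The function $f$ is continuous and jointly concave. For every positive vector $a$, the inequality $\log u\le u-1$ gives
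$$f(\eta,\psi)\le\sum_k\eta_k\log(k/a_k)+\langle a,p(\psi)\rangle-1, \tag{2.1}$$
with equality if and only if $\eta_k=a_kp_k(\psi)$ for all $k$.

### 2.2. Persistence on the survival event

The next lemma is what allows us to work on the whole survival event.

**Lemma 2.1.** *Let $\rho'\in\mathcal P$ have positive rational entries and satisfy $\phi(\rho')>0$.*

*(i) For large $l$ such that $l\rho'$ is integer-valued, an individual of type $l\rho'$ has infinite progeny with probability at least $c$.*

*(ii) Almost surely on survival, every neighborhood of $\rho'$ contains $\mu_v$ for infinitely many $v$.*

*Proof.* Let $O$ be a ball around $\rho'$, so small that $\underline p_k=\inf_Op_k$ satisfies $\sum\rho'_k\log(k\underline p_k/\rho'_k)>0$. Give each individual $v$ the lifetime $\mathbf e_v/|v|$, where the $\mathbf e_v$ are independent standard exponential variables, and let it reproduce at death. By Stirling's formula and Cramér's theorem, there are $\delta>0$ and $L$, with $L\rho'$ integer-valued, such that
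$$\frac{L!}{\prod_k(L\rho'_k)!}\prod_k(k\underline p_k)^{L\rho'_k}\ \mathbb P\Big(\mathbf e_1+\dots+\mathbf e_L\le\frac L{1+\delta}\Big)>1 .$$

Start at time $0$ from the type $x'_0=l\rho'$, with $l$ large. Every $L$ generations, keep only the descendants whose type has increased by exactly $L\rho'$ and whose last $L$ forebears have exponential variables summing to at most $L/(1+\delta)$. All intermediate empirical distributions lie in $O$. So the kept individuals dominate a supercritical Galton–Watson process that does not depend on $l$. This proves (i). Now fix $l$. With probability $c_0>0$ there is an infinite line whose type $x'(t)$ at time $t$ satisfies
$$x'(t)/|x'(t)|\in O\quad\text{and}\quad|x'(t)|\ge ce^{(1+\delta)t}\qquad\text{for all }t. \tag{B}$$

Next start from any type $x_0$, with survival probability $s(x_0)$. Along an infinite line chosen without looking at the lifetimes, $|x(t)|$ is a Yule process. By Doob's inequality, with probability at least $s(x_0)/2$ there is an infinite line such that
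$$|x(t)|\le2|x_0|e^t\qquad\text{for all }t. \tag{A}$$

We combine the two processes. Let individuals carry a pair $(x,x')$. At rate $|x|$, an individual reproduces according to $p(x/|x|)$ and its children get $(x+\delta_k,x')$. At rate $|x'|$, it reproduces according to $p(x'/|x'|)$ and they get $(x,x'+\delta_k)$. Since $p$ is affine, the sums $x+x'$ form a reinforced tree.

Kill the individuals that violate (A) or (B). Let $u(t,x)$ and $u'(t,x')$ be the probabilities of an infinite progeny in the two separate killed processes started at time $t$. While the constraint holds,
$$-\partial_tu(t,x)=|x|\Big(\sum_kp_k(x/|x|)\,\Pi_k\big(u(t,x+\delta_k)\big)-u(t,x)\Big),\qquad\Pi_k(u)=1-(1-u)^k .$$
The same equation holds for $u'$, which vanishes at the time when (B) ceases to hold. By concavity, $\Pi_k(uu')$ is at least $u'\Pi_k(u)$ and at least $u\Pi_k(u')$. Integrating the resulting differential inequality for $uu'$ gives $uu'\le\mathcal T(uu')$, where $\mathcal T$ is the monotone operator obtained by conditioning survival of the killed pair process on its first event. Hence $uu'\le\mathcal T^r1$ for all $r$, and $\mathcal T^r1$ is the probability of lasting $r$ generations.

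So the killed pair process started from $(x_0,x'_0)$ has an infinite line with probability at least $c_0s(x_0)/2$. Along this line, $|x|/|x'|\to0$. Moreover, any type $x_0$ has a descendant of type $x_0+x'_0$ with probability bounded below.

Let $E$ be the event that infinitely many $\mu_v$ lie in the ball with twice the radius of $O$. We have shown that from every type $x_0$, the event $E$ has probability at least $c\,s(x_0)$. Since $1-\prod(1-cs_v)\ge c(1-\prod(1-s_v))$, we get $\mathbb P(E\mid\mathcal F_r)\ge c\,\mathbb P(\text{survival}\mid\mathcal F_r)$ for all $r$. Lévy's zero–one law gives (ii). ∎

### 2.3. Two Brownian estimates

Put $\kappa=2^{-1/3}\times2.3381\ldots$, where $-2.3381\ldots$ is the largest zero of the Airy function.

**Lemma 2.2.** *Let $Y$ be a Brownian motion with variance $\sigma^2>0$ and constant drift, started at $u$. Let $g\ge0$, $\lambda=\kappa(\sigma g)^{2/3}$ and $\mathcal Y_K=\exp(-g\int_0^KY)\mathbf 1\{Y\ge0\text{ on }[0,K]\}$. As $K\to\infty$:*

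*(i) $\mathbb E\mathcal Y_K\le e^{-\lambda K+o(K)}$, uniformly in $u$ and in the drift.*

*(ii) For zero drift, the density $k_K(u,u')$ of $\mathbb E[\mathcal Y_K;Y_K\in du']$ equals $e^{-\lambda K+o(K)}$, locally uniformly in $u,u'>0$.*

*Proof.* For $g=0$, (i) is trivial and (ii) follows from the reflection principle. Let $g>0$. Then $k_K$ is the Dirichlet heat kernel of $-\frac{\sigma^2}2\partial_u^2+gu$ on $(0,\infty)$. The ground state is a rescaled Airy function with eigenvalue $\lambda$. The eigenfunction expansion gives (ii). It also gives $\sup k_K\le Ce^{-\lambda K}$ for $K\ge2$, because $k_1(u,\cdot)$ is bounded in $L^2$.

For (i), condition on $Y_K=u'\ge0$, which removes the drift. If $u,u'\le K^{4/5}$, divide $k_K$ by the Gaussian density to get the bound $C\sqrt K\exp(-\lambda K+CK^{3/5})$. Otherwise, by time reversal, we may assume $u>K^{4/5}$. The bridge then stays above $K^{4/5}/2$ during $[0,K^{2/5}]$, except with probability $Ce^{-cK^{6/5}}$. So the conditional expectation is at most $Ce^{-cK^{6/5}}$. ∎

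## 3. Optimal lines of descent

We assume (H) in Sections 3 and 4.

### 3.1. A constrained variational problem

A *control* is a measurable map $\eta:[0,1]\to\mathcal P$. We associate with it
$$\psi(t)=\frac1t\int_0^t\eta,\qquad f(t)=f(\eta(t),\psi(t)),\qquad F(t)=\int_0^tf,\qquad z(t)=\frac{F(t)}t,$$
and we define
$$\gamma=\max\{F(1):F\ge0\text{ on }[0,1]\}. \tag{3.1}$$
The constant control $\rho^*$ shows that $\gamma\ge\phi^*>0$. Below, a dot denotes the derivative with respect to $\log t$.

**Proposition 3.1.** *Problem (3.1) has a unique optimal control. For this control there is a unique pair of locally Lipschitz functions $w:(0,1]\to[1,\infty)$ and $\theta:(0,1]\to\mathbb R^S$, with $w(1)=1$ and $\theta(1)=0$, such that*
$$\eta_k=a_kp_k(\psi),\qquad\dot\theta=b\theta-qa, \tag{3.2}$$
*where*
$$b=-\dot w/w,\qquad a_k=ke^{\theta_k}/m,\qquad m=\sum_kke^{\theta_k}p_k(\psi).$$
*Let $\mathcal C=\{t\in(0,1]:F(t)=0\}$ and $t_*=\max\mathcal C<1$. Then:*

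*(i) $\theta$ and $b$ are bounded, $b\ge0$, $b=0$ off $\mathcal C$, and $f=0$ on $\mathcal C$. For each $t_1<1$, $\theta_{k_*}-\theta_{k_0}$ is bounded below by a positive constant on $(0,t_1]$.*

*(ii) $z=\log m-\langle\theta,\psi\rangle$.*

*(iii) $\mathcal C$ contains an interval $(0,t_0]$. On it, $b$ is a smooth positive function of $(\psi,\theta)$, so that $(\psi,\theta)$ solves a smooth autonomous equation in $\log t$.*

*(iv) As $t\to0$, $(\psi,\theta,b)$ converges to an equilibrium $(\rho,\vartheta,\beta)$ of this equation. It satisfies $0<\beta<1$, $\phi(\rho)=0$ and $qa=\beta\vartheta$, and $\vartheta_k$ is strictly increasing in $k$.*

In particular, $w$ is regularly varying at $0$ with index $-\beta$. We write $\sigma(t)^2$ for the variance of $k\mapsto\theta_k(t)$ under $\eta(t)$.

*Proof.* **Step 1: the multiplier.** The controls form a convex, weakly compact subset of $L^2$. For integrable $w\ge0$, the map $\eta\mapsto\int wf$ is concave and strongly continuous, hence weakly upper semicontinuous. In particular (3.1) is attained.

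Let $w$ range over bounded nonincreasing functions with $w\ge1$. We have
$$\int_0^1wf=w(1-)F(1)+\int F\,(-dw). \tag{3.3}$$
So $\inf_w\int wf$ equals $F(1)$ if $F\ge0$, and $-\infty$ otherwise. By the minimax theorem [9], there are weights $w^{(r)}$ with $\max_\eta\int w^{(r)}f\to\gamma$. The control $\rho^*$ shows that they are bounded in $L^1$. By Helly's theorem, a subsequence converges almost everywhere to an integrable nonincreasing $w\ge1$. Note that $tw(t)\to0$ as $t\to0$, so (3.3) still holds.

If a control equals $\rho^*$ near $0$, then $f>0$ there, and Fatou's lemma gives $\int wf\le\gamma$. By density this holds for all controls. Fix an optimal control. By (3.3), it maximizes $\int wf$ without constraint, $w(1-)=1$, and $dw$ is carried by $\mathcal C$.

**Step 2: the first-order condition.** Put $a_k=\eta_k/p_k(\psi)$, and define $\theta$ by
$$w(t)\theta_k(t)=q\int_t^1w(s)a_k(s)\,\frac{ds}s.$$
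The term $\int w\sum\eta_k\log p_k(\psi)$ is differentiable in $\eta$, with gradient $w(\log p_k(\psi)+\theta_k)$ by Fubini's theorem. The rest of $\int wf$ is concave. So for almost every $t$, $\eta(t)$ maximizes $f(\cdot,\psi(t))+\langle\theta(t),\cdot\rangle$. This means that $a_k=ke^{\theta_k}/m$ and
$$f=\Phi(\psi,\theta):=\log m-\langle\theta,\eta\rangle .$$

Given $w$ and $m$, the functions $w\theta_k$ solve scalar backward equations with the same terminal value and a right side increasing in $k$. By comparison, $\theta_k$ is nondecreasing in $k$. Since $\langle a,p\rangle=1$, we have $a_k\le C$ and $a_{k_*}\ge1$, whence $a_{k_*}-a_k\ge1/k_*$ for $k<k_*$. With $\Theta(t)=w(t)^{-1}\int_t^1w(s)\,ds/s$, it follows that
$$0\le\theta_k\le C\Theta,\qquad\theta_{k_*}-\theta_k\ge q\Theta/k_*\quad(k<k_*).$$

**Step 3: bounds on $\theta$.** The derivative of $r\mapsto\Phi(\psi,r\theta)$ is $-r$ times the variance of $\theta$ under the law proportional to $ke^{r\theta_k}p_k(\psi)$. So a jump of $w$ at $t\in\mathcal C$ would give $f(t+)<f(t-)$. But $F$ is minimal at $t$, so $f(t-)\le0\le f(t+)$. Thus $w$ and $f$ are continuous, and $f=0$ on $\mathcal C$.

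When $\Theta$ is large, $\eta$ is close to $\delta_{k_*}$. As $f(\delta_{k_*},\psi)\le\log m_*<0$, there is $\Theta_0$ such that $\Theta>\Theta_0$ implies $f<0$. Suppose $\Theta(t)>\Theta_0$, and let $t'<t$ be the last zero of $F$ before $t$. On $(t',t]$, $w$ is constant, so $\Theta>\Theta_0$ and $f<0$. This gives $F(t)<0$, which is absurd. Hence $\Theta\le\Theta_0$. Therefore $\theta$ is bounded, $\eta_k\ge c$, and the gaps of $\mathcal C$ have logarithmic length at most $\Theta_0$.

For any other control $\eta'$, (2.1) gives
$$w\,(f'-f)\le-\frac d{dt}\langle w\theta,t(\psi'-\psi)\rangle. \tag{3.4}$$
Take $\eta'=\rho^*$, integrate over $(0,t)$, and use $\int_0^twf=w(t)F(t)$. This yields
$$z+\langle\theta,\psi-\rho^*\rangle\ge\frac{\phi^*}{tw(t)}\int_0^tw\ge\phi^*. \tag{3.5}$$
So $\Theta\ge c$ on $\mathcal C$, and hence on $(0,t_*]$. On $[t_*,1]$ we have $\Theta=\log(1/t)$.

**Step 4: proof of (i) and (ii).** Let $t<t'$ be nearby points of $\mathcal C$ and put $r=w(t)/w(t')$. Then $\theta(t)=\theta(t')/r+O(\log(t'/t))$ and $\psi(t)=\psi(t')+O(\log(t'/t))$. Since $\Phi$ vanishes at both times, Step 3 gives $1-r^{-2}\le C\log(t'/t)$. As $w$ is constant on gaps, $\log w$ is Lipschitz in $\log t$. This proves (3.2) and (i).

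Let $I=\log m-\langle\theta,\psi\rangle-z=f-z+\langle\theta,\eta-\psi\rangle$. From $\dot\psi=\eta-\psi$, $\dot z=f-z$ and $b(f-z)=0$, we find $\dot I=(b-1)I$. So $twI$ is constant. It tends to $0$ as $t\to0$, which proves (ii).

**Step 5: a Lyapunov function.** By (ii), $\dot z=-\langle\theta,\dot\psi\rangle$. Set
$$\mathcal G(\psi)=\sum_k\int_0^{\psi_k}\log\frac u{k(qu+(1-q)\nu(k))}\,du.$$
Since $\theta_k=\log(m\eta_k/(kp_k))$ and $\sum\dot\psi_k=0$,
$$\frac{d}{d\log t}\big(z+\mathcal G(\psi)\big)=-\sum_k(\eta_k-\psi_k)\log\frac{\eta_k}{\psi_k}\le-c|\dot\psi|^2. \tag{3.6}$$
So $\dot\psi$ is square integrable and Lipschitz in $\log t$. Hence $\dot\psi\to0$ as $t\to0$.

Differentiating $f=\Phi(\psi,\theta)$ gives
$$\dot f=-b\sigma^2+\mathcal D,\qquad\mathcal D=q\operatorname{Cov}_\eta(\theta,a)+\langle\nabla_\psi\Phi,\eta-\psi\rangle .$$
Both $\theta_k$ and $a_k$ increase with $k$, so the covariance is at least $c$ on $(0,t_*]$. Thus $\mathcal D\ge c$ near $0$. On a gap of $\mathcal C$ we have $\dot f=\mathcal D$, while $f$ vanishes at both ends. So there are no gaps near $0$, and $b=\mathcal D/\sigma^2\ge c$ there. This is (iii).

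**Step 6: convergence.** The set $\Omega$ of limit points of $(\psi,\theta)$ as $t\to0$ is compact, connected and invariant. Along an orbit in $\Omega$, $\psi$ is constant, hence so are $a$, $\theta$ modulo constant vectors, and $b$. As $b>0$, the bounded solution of $\dot\theta=b\theta-qa$ is constant. So every point of $\Omega$ satisfies $b\theta=qa$ and $\phi(\psi)=0$.

At such a point, $\theta_ke^{-\theta_k}$ is proportional to $k$. Since $\theta_k$ is nondecreasing in $k$, it is strictly increasing, and $\theta_k<1$ for $k<k_*$. With $u=\theta_{k_*}$ and $W_0$ the principal branch of Lambert's function, we get
$$\theta_k=-W_0(-kue^{-u}/k_*)\quad(k<k_*),\qquad\psi_k=\frac{(1-q)\nu(k)}q\,\frac{b\theta_k}{1-b\theta_k}\quad(k\in S).$$
For each $u>0$, the condition $\sum\psi_k=1$ determines $b\in(0,1/u)$ as an analytic function of $u$. As $u\to\infty$, $\psi\to\delta_{k_*}$, so $\phi(\psi)\to\log m_*\ne0$. The zeros of $u\mapsto\phi(\psi)$ are therefore isolated, and $\Omega$ is a single point. By (3.5), $\int_0^tw\le Ctw(t)$, which forces $\beta<1$.

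**Step 7: uniqueness.** If $\eta'$ is also optimal, then $\int wf'\ge\gamma$, so (3.4) is an equality almost everywhere. Thus $\eta'_k=a_kp_k(\psi')$, and $y=t(\psi'-\psi)$ solves $\dot y_k=qa_ky_k$. Since $|y|\le2t$ and $qa_k(0+)<1$, we get $y=0$. Finally, $\eta$ determines $a$, then $\theta$ modulo constant vectors, and then $b$, $w$ and $\theta$ through (3.2). ∎

**Remark.** By [5, Theorems 3.1 and 3.3], $\log m_{\nu,q}$ is the unconstrained maximum of $F(1)$. If it were equal to $\gamma$, we could take $w\equiv1$ in Step 1, contradicting Step 3. So $\gamma<\log m_{\nu,q}$.

### 3.2. A many-to-one formula

Fix a *horizon* $n$. For $1\le l\le n$, write $\theta_l=\theta(l/n)$, and similarly $\psi_l,\eta_l,a_l,m_l,z_l,\sigma_l$. Set
$$w_l=\frac{w(l/n)}{w(1/n)},\qquad g_l=\frac{w_l}{w_{l+1}}-1=O(1/l),\qquad\kappa_l=\kappa\,(\sigma_lg_l)^{2/3}.$$
We also allow $n=\infty$, in which case we use the equilibrium values and $w_l=l^{-\beta}$. For fixed $l$, these are the limits as $n\to\infty$. **All constants and error terms below are uniform in the horizon.** For each $\delta>0$, Proposition 3.1 gives
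$$c\,(l/i)^{\beta-\delta}\le w_i/w_l\le C\,(l/i)^{\beta+\delta}\qquad(i\le l\le n). \tag{3.7}$$

For a type $x$ with $|x|=l$, define
$$y(x)=x-l\psi_l,\qquad V(x)=\langle\theta_l,y(x)\rangle,\qquad U(x)=V(x)-lz_l=\langle\theta_l,x\rangle-l\log m_l,$$
$$\omega(x)=q\langle a_l,y(x)\rangle/l,\qquad\Lambda(x)=\omega(x)-\log(1+\omega(x))\asymp\omega(x)^2 .$$
Along a sequence of types $(x_l)$ we write $y_l$, $V_l$, and so on. Since $F$ and $f$ vanish on $\mathcal C$ and $f$ is Lipschitz in $\log t$,
$$0\le V_l-U_l\le C\operatorname{dist}(l,n\mathcal C)^2/l,\qquad\text{so that}\qquad g_l(V_l-U_l)=O(l^{-2}). \tag{3.8}$$
For $n=\infty$ we have $U=V$.

The *spine* is the Markov chain, with law $Q_x$ when started from $x$, that moves from $x_l$ to $x_l+\delta_k$ with probability $a_{l,k}\,p_k(x_l/l)/(1+\omega_l)$. A *window* is an interval $[i,j]$ with $i$ large and $j\le\min(Ti,n)$, where $T$ is a constant. Given numbers $(\tau_l)$ on a window, set
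$$\mathcal K=\exp\Big(-\sum_{l=i}^{j-1}\big[g_l(\tau_l-U_l)+\Lambda_l\big]\Big).$$
Sums over $l$ without indicated range run from $i$ to $j-1$.

**Lemma 3.2 (Many-to-one formula).** *If $|x|=l<n$, then*
$$k\,p_k(x/l)\,e^{U(x+\delta_k)}=Q_x(x_{l+1}=x+\delta_k)\ e^{(1+g_l)U(x)-\Lambda(x)+O(1/l)}. \tag{3.9}$$
*Consequently, let $[i,j]$ be a window and $\mathcal A$ a set of sequences of types on it. For the descendants of an individual of type $x$ with $|x|=i$,*
$$\mathbb E_x\Big[\sum_{|v|=j,\ v\in\mathcal A}e^{U(x_v)}\Big]=\exp\Big(U(x)+\sum g_l\tau_l+O(1)\Big)\,Q_x[\mathcal K;\mathcal A],$$
*where $v\in\mathcal A$ means that the types along the lineage of $v$ form a sequence in $\mathcal A$.*

*Proof.* By Proposition 3.1, $(w\theta)'=-qwa/t$ and $(tw\log m)'=w(\log m-q\langle a,\psi\rangle)$. Also $a$, $\psi$, $\log m$ and $\log w$ are Lipschitz in $\log t$. Hence
$$\theta_{l+1}=(1+g_l)\theta_l-qa_l/l+O(l^{-2}),$$
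$$(l+1)\log m_{l+1}=(1+g_l)\,l\log m_l+\log m_l-q\langle a_l,\psi_l\rangle+O(1/l).$$
So $U(x+\delta_k)=(1+g_l)U(x)+\log(a_{l,k}/k)-\omega(x)+O(1/l)$. This is (3.9), and the second claim follows by iteration. ∎

### 3.3. Estimates along the spine

We first show that deviations from the optimal line are costly in every direction.

**Lemma 3.3.** *If $t_0$ is small enough, then for every window with $2i\le j$ and $2i\le t_0n$, every $x$ with $|x|=i$ and every $R>0$,*
$$Q_x\Big[e^{-\sum\Lambda_l};\ \max_{i\le l\le j}|y_l|\ge R\Big]\le Ce^{-cR^2/i}.$$

*Proof.* Under $Q_x$,
$$y_{l+1,k}=(1+qa_{l,k}/l)\,y_{l,k}+O(|\omega_l|+1/l)+M_{l+1,k}-M_{l,k},$$
where $M$ is a martingale with bounded increments and $M_i=0$. Put $\mathcal E=1+\sum|\omega_l|+\max|M_l|$. Summation by parts gives
$$y_{l,k}=y_{i,k}\prod_{r=i}^{l-1}(1+qa_{r,k}/r)+O(\mathcal E).$$
For $l=\lfloor si\rfloor$ with $s\in[1,2]$, the product is uniformly close to $s^{\beta\vartheta_k}$ when $t_0$ is small and $i$ is large. These functions of $s$ are linearly independent, and $\sum_ky_{l,k}=0$ for all $l$. Hence $|y_i|\le C\mathcal E$, and then $\max|y_l|\le C\mathcal E$.

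We may assume $R\ge\sqrt i$. On the event in the statement, either $\sum\Lambda_l\ge cR^2/i$, by Cauchy–Schwarz, or $\max|M_l|\ge cR$. Azuma's inequality concludes the proof. ∎

**Lemma 3.4.** *Let $i^{1/3}\le R\le i^{1/2}$, and let $\Delta$ be smaller than a suitable constant. Let $(\zeta_l)$ be vectors with zero sum on a window, with $\zeta_i=y(x)$, $|\zeta_l|\le\Delta i$ and $|\zeta_{l+1}-\zeta_l|\le\Delta$. Then*
$$Q_x\big[e^{-\sum\Lambda_l};\ |y_l-\zeta_l|\le R\text{ for all }l\big]\ge\exp\big(-Ci(R^{-2}+\Delta^2)\big).$$

*Proof.* In the tube, $\Lambda_l\le C(\Delta^2+R^{-2})$, so it suffices to bound the probability of the tube. Cut the window into blocks of length $L=\lfloor cR^2\rfloor$, the last possibly shorter. Suppose that a block starts at time $r$ with $|y_r-\zeta_r|\le R/2$. Let $Q'$ be the law under which the steps in the block are independent, with means
$$(l+1)\psi_{l+1}-l\psi_l+\zeta_{l+1}-\zeta_l-(y_r-\zeta_r)/L .$$
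Let $E$ be the event that the path stays in the tube and, if the block is complete, ends within $R/2$ of $\zeta$. By Kolmogorov's inequality, $Q'(E)\ge1/2$ if $c$ is small.

In the tube, both step distributions are within $O(\Delta+1/R)$ of $\eta_l$. So for the path stopped on leaving the tube, the relative entropy $\mathcal H$ of $Q'$ with respect to $Q$ is at most $CL(\Delta^2+R^{-2})$. Apply the entropy inequality $Q(E)\ge\exp(-(\mathcal H+\log2)/Q'(E))$ and multiply over blocks. ∎

From now on, fix $t_1\in(t_*,1)$ and $\Gamma=2+\sup|\theta|$. For $l\le t_1n$, put
$$e_l=\frac{\delta_{k_*}-\delta_{k_0}}{\theta_{l,k_*}-\theta_{l,k_0}}.$$
These vectors are bounded, have increments $O(1/l)$, and satisfy $\langle\theta_l,e_l\rangle=1$.

**Lemma 3.5.** *Fix $\varepsilon>0$. Consider windows with $(1+\varepsilon)i\le j\le\min(2i,t_1n)$, and let $\tau_l=\tau w_i/w_l$. The following estimates hold uniformly as $i\to\infty$.*

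*(i) For all $x$ and $\tau$,*
$$Q_x\big[\mathcal K;\ U_l\le\tau_l\text{ and }|y_l|\le i^{3/4}\text{ for all }l\big]\le\exp\Big(-\sum\kappa_l+o(i^{1/3})\Big).$$

*(ii) Fix $\Gamma'\ge\Gamma-1$. Let $|\tau|\le2i^{0.45}$ and $\zeta_l=(\tau-\Gamma'i^{1/3})(w_i/w_l)e_l$. If $|y(x)-\zeta_i|\le i^{1/3}$, then*
$$Q_x\big[\mathcal K;\ V_l\le\tau_l\text{ for all }l,\ |y_j-\zeta_j|\le\tfrac12i^{1/3}\big]\ge\exp\Big(-\sum\kappa_l-o(i^{1/3})\Big).$$

*Proof.* It suffices to argue along sequences with $i/n\to t$ and $j/i\to s_1$. Put $\bar g(s)=b(st)/s$ and $\bar\sigma(s)=\sigma(st)$, using the equilibrium values if $t=0$. The functions $s\mapsto ig_{\lfloor si\rfloor}$ converge to $\bar g$ in $L^1$, so
$$i^{-1/3}\sum\kappa_l\to\kappa\int_1^{s_1}(\bar\sigma\bar g)^{2/3}\,ds.$$

Fix an integer $K$. Cut the window into blocks of length $L=\lfloor Ki^{2/3}\rfloor$, the last having length between $L$ and $2L$. Along a subsequence, for almost every $s$, the average of $|ig_l-\bar g(s)|$ over the block containing $si$ tends to $0$. Fix such an $s$. In its block, which starts at some time $r$, rescale time by $i^{2/3}$ and space by $i^{1/3}$.

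(i) Start the block from any type with $|y_r|\le i^{3/4}$ and $U_r\le\tau_r$. Then $|y_l|\le2i^{3/4}$ throughout the block. The increments of $w_lV_l/w_r$ are bounded, and their conditional variance tends to $\bar\sigma(s)^2$. Their conditional mean is
$$(w_l/w_r)\,\chi(\theta_l,\psi_l,y_l/l)+O(1/i),$$
where $\chi$ is smooth and vanishes when its last argument does. Over the block, $y_l$ moves by $O(i^{5/12})$ in probability, so this mean varies by $o(i^{-1/3})$. By the martingale invariance principle, the rescaled process $(w_l/w_r)(\tau_l-V_l)$ is the sum of a deterministic affine function and a process converging to Brownian motion with variance $\bar\sigma(s)^2$.

Suppose $\bar g(s)>0$. Then every time in the block is within $o(L)$ of $n\mathcal C$, so $V_l-U_l=o(i^{1/3})$ by (3.8). If the coefficients of the affine function diverge, then either the barrier is crossed or $\sum g_l(\tau_l-U_l)$ diverges, and the expectation over the block tends to $0$. If they converge, its upper limit is at most $\mathbb E\mathcal Y_K$ for some starting point and drift. So the upper limit of the supremum over starting types is bounded as in Lemma 2.2(i). This also holds, trivially, when $\bar g(s)=0$.

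By the Markov property, the expectation over the window is at most the product of these suprema. Each is at most $1$, and each block covers a range of $s$ of length about $Ki^{-1/3}$. Take logarithms and apply Fatou's lemma, first as $i\to\infty$ and then as $K\to\infty$.

(ii) We require each block to end with $|y_l-\zeta_l|<\frac12i^{1/3}$, and take the infimum over starting types with $|y_r-\zeta_r|\le i^{1/3}$. While $|y_l|\le i^{1/2}$, the drift of $y_l-\zeta_l$ is $O(i^{-1/2})$ and $\Lambda_l=O(1/i)$. So the rescaled process $y_l-\zeta_l$ converges to a driftless, non-degenerate Brownian motion $\xi$ on the hyperplane of zero-sum vectors. The rescaled gap $\tau_l-V_l$ converges to a constant minus $\langle\theta,\xi\rangle$, and it starts in a compact subset of $[1,\infty)$.

Split $\xi$ into a component determined by $\langle\theta,\xi\rangle$ and an independent one. The latter ends in a fixed small ball with probability at least $cK^{-C}$. By (3.8) and Lemma 2.2(ii), the lower limit of the infimum for the block is at least $\exp(-\kappa(\bar\sigma\bar g)^{2/3}K-o(K))$.

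The invariance principle holds along any sequence of blocks, and $ig_l\le C$. So every block contributes at least $e^{-CK}$ for large $i$. We may therefore apply Fatou's lemma twice, as before. ∎

## 4. Growth of reinforced Galton–Watson processes

Recall $\gamma$ from (3.1), the objects $w,\sigma,\rho,\vartheta,\beta$ from Proposition 3.1, and the Airy constant $\kappa$ from Section 2.3.

**Theorem 4.1.** *Assume (H). The following holds almost surely on survival.*

*(i) **Deterministic correction.** If $\beta\le1/3$, then*
$$\log Z_n-\gamma n\ \sim\ -\kappa\,n^{1/3}\int_{1/n}^1w(t)^{1/3}\,|\sigma(t)w'(t)|^{2/3}\,dt .$$
*For $\beta<1/3$, the integral has a positive finite limit.*

*(ii) **Random correction.** If $\beta>1/3$, then*
$$\lim_{n\to\infty}\frac{\log Z_n-\gamma n}{w(1/n)}=W:=\lim_{l\to\infty}l^{-\beta}\log\sum_{|v|=l}e^{l\langle\vartheta,\mu_v-\rho\rangle}\in\mathbb R .$$

*In case (ii), the law of $W$ given survival has unbounded support. Hence there is no deterministic sequence $(c_n)$ such that $\log(Z_n/c_n)$ is tight given survival.*

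**Example 4.2.** Suppose $S=\{k_0,k_*\}$. On $\mathcal C$, Proposition 3.1(ii) gives $\langle\theta,\eta-\psi\rangle=0$, so $\eta=\psi$ and $\phi(\psi)=0$. By (3.5), $\psi$ is then the unique zero $\rho$ of $\phi$ between $\rho^*$ and $\delta_{k_*}$. By (3.6), $\psi=\rho$ on all of $(0,t_*]$. With $a_k=\rho_k/p_k(\rho)$, we obtain
$$w(t)=\max\big(1,(t_*/t)^\beta\big),\qquad\beta=\frac{q\,(a_{k_*}-a_{k_0})}{\log(a_{k_*}/k_*)-\log(a_{k_0}/k_0)} .$$
Write $\sigma=\sigma(t_*)$. According as $\beta$ is smaller than, equal to or larger than $1/3$, the second term of $\log Z_n$ is
$$-\frac{\kappa(\sigma\beta)^{2/3}}{1/3-\beta}\,(t_*n)^{1/3},\qquad-\kappa(\sigma/3)^{2/3}(t_*n)^{1/3}\log n,\qquad W\,(t_*n)^\beta .$$

For a concrete family, take $0<q<1-2^{-1/2}$ and
$$\nu(2)=1-\nu(1)=\frac{1-2^{-1/2}-q}{2(1-q)}.$$
Then (H) holds, $\rho=(\frac12,\frac12)$, $a=(2-\sqrt2,\,2+\sqrt2)$, and $\beta=2\sqrt2\,q/\log(\frac32+\sqrt2)$. The transition takes place at $q\approx0.126$.

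For the proof, we set, for each horizon,
$$H_l=\log\sum_{|v|=l}e^{U(x_v)}.$$
For horizon $n$ we have $\theta_n=0$ and $z_n=\gamma$. So the quantity of interest is
$$\Xi_n:=\frac{\log Z_n-\gamma n}{w(1/n)}=w_nH_n .$$
For the same horizon, put $B_n=\sum_{l<n}w_l\kappa_l$. By Proposition 3.1, $B_n\asymp\sum_{l<n}w_ll^{-2/3}$. If $\beta\le1/3$, then $B_n\to\infty$ by Fatou's lemma. Comparing the sum with an integral then gives
$$w(1/n)B_n\sim\kappa\,n^{1/3}\int_{1/n}^1w^{1/3}|\sigma w'|^{2/3}\,dt.$$
Here we use that $b$ and $\sigma$ are smooth and convergent on $(0,t_0]$, and $L^1$ convergence of difference quotients on $[t_0,1]$. Thus (i) amounts to $\Xi_n/B_n\to-1$.

### 4.1. Upper bounds

Since $U(x_v)\le H_l$ for $|v|=l$ and $g_l\ge0$, (3.9) gives
$$\mathbb E[e^{H_{l+1}}\mid\mathcal F_l]\le\exp\big((1+g_l)H_l+C/l\big).$$
By Jensen's inequality, the process $\exp\big(w_i^{-1}(w_lH_l-C\sum_{i\le r<l}w_r/r)\big)$, $l\ge i$, is a supermartingale. With (3.7), this yields
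$$\mathbb P\Big(\sup_{l\ge i}w_lH_l>w_i(H_i+u)\ \Big|\ \mathcal F_i\Big)\le Ce^{-u}. \tag{4.1}$$
Taking $n=\infty$, we also see that $W=\lim l^{-\beta}H_l$ exists almost surely in $[-\infty,\infty)$, whatever the value of $\beta$.

**Proposition 4.3.** *Almost surely on survival:*

*(a) $\limsup\Xi_n\le W$.*

*(b) If $\beta\le1/3$, then $\limsup\Xi_n/B_n\le-1$.*

*(c) If $W>-\infty$, then for each $\delta>0$ infinitely many individuals have a type $x$ which satisfies, for the horizon $\infty$,*
$$V(x)\ge(W-2\delta)|x|^\beta\quad\text{and}\quad|y(x)|^2\le\delta|x|^{1+\beta}.$$

*Proof.* Say that an event holds *with overwhelming probability* if it fails with probability $O(i^{-A})$ for every $A$. On a window, put $\tau_l=(H_i+\log^2i)\,w_i/w_l$. Let $\mathcal A$ be an $\mathcal F_i$-measurable set of sequences. By (4.1), Lemma 3.2 and Markov's inequality, with overwhelming probability
$$H_l\le\tau_l\quad\text{for all }l\in[i,j], \tag{4.2}$$
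and
$$\log\sum_{|v|=j,\ v\in\mathcal A}e^{U(x_v)}\le\frac{w_i}{w_j}H_i+C\log^2i+\log\sup_xQ_x[\mathcal K;\ \mathcal A,\ U_l\le\tau_l\text{ for all }l]. \tag{4.3}$$

Fix a small $\varepsilon>0$. For $j\le t_1n$, set $i=\lfloor j/(1+\varepsilon)\rfloor$ and $i'=\lfloor\min(j,t_0n)/2\rfloor$. To the lineages with $|y_l|\le i^{3/4}$ on $[i,j]$, apply (4.3) and Lemma 3.5(i). To the others, apply (4.3) on $[i',j]$ and Lemma 3.3. With overwhelming probability,
$$H_j\le\max\Big\{\frac{w_i}{w_j}H_i-\sum\kappa_l+o(i^{1/3}),\ \ \frac{w_{i'}}{w_j}H_{i'}-c\,i^{1/2}\Big\}. \tag{4.4}$$

We need (4.2) and (4.4) for all horizons at once. For $n\ge Ti/t_0$, Proposition 3.1(iii) shows that $\psi_l$, $\theta_l$, $\kappa_l$ and $w_l/w_i$, for $i\le l\le Ti$, are uniformly Lipschitz functions of $(\psi_i,\theta_i)$. So we can select $i^{O(1)}$ horizons such that, for any other horizon, these quantities agree up to $O(i^{-2})$ with those of a selected one. The corresponding values of $H_l$ are $O(i)$ and differ by $O(1)$. There are only $O(i)$ smaller horizons. By Borel–Cantelli, almost surely (4.2) and (4.4) hold, up to an additive constant, for all late enough windows and all horizons.

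(a) Iterating (4.2) over dyadic windows and using (3.7) gives $\Xi_n\le w_i(H_i+C\log^2i)$. Let $n\to\infty$, and then $i\to\infty$.

(b) Put
$$\tilde H_l=w_lH_l+\sum_{r<l}w_r(\kappa_r-C\varepsilon r^{-2/3}),$$
with $C$ large and independent of $\varepsilon$. Since $w_i/w_j=1+O(\varepsilon)$, (4.4) gives $\tilde H_j\le\max(\tilde H_i,\tilde H_{i'})$ for large $j\le t_1n$. By induction, $\tilde H_j$ is bounded above by a finite random variable that does not depend on $j$ or $n$. On the window $[\lfloor t_1n\rfloor,n]$ we have $\kappa_l=0$, and we use (4.2). Therefore $\Xi_n\le-(1-C\varepsilon)B_n+O(1)$. Let $\varepsilon\to0$.

(c) Take $n=\infty$ and $j=2i$. Let $\mathcal A$ consist of the sequences with $\max|y_l|^2>\delta i^{1+\beta}$ or $\min(\tau_l-U_l)>\delta i^\beta$. By Lemma 3.3 and the definition of $\mathcal K$, the last term of (4.3) is at most $-c\delta i^\beta$ for large $i$. But $H_{2i}=2^\beta H_i+o(i^\beta)$ when $W$ is finite. So for all large $i$, some lineage lies outside $\mathcal A$. One of its members between generations $i$ and $2i$ has the required type. ∎

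### 4.2. Lower bounds

By Hoeffding's inequality and Borel–Cantelli, almost surely the following holds for all large $l$:

> (L) If $|x|=l$ and $N(x)\ge l^5$, then for each $k\in S$, at least $(1-l^{-2})\,p_k(x/l)N(x)$ individuals of type $x$ have $k$ children.

Everything in this subsection is a deterministic consequence of (L), and so holds for all horizons at once. Windows are taken late enough for (L) to apply. Put
$$h(x)=\log N(x)+U(x),\qquad G(x)=h(x)-V(x).$$

**Lemma 4.4.** *On a window, let $\mathcal A_l$ be sets of types of generation $l$ on which $U\le\tau_l$, and assume that $w_l\tau_l$ is nonincreasing. Let $x\in\mathcal A_i$ and*
$$\mathcal R=h(x)-\tau_i+\log Q_x[\mathcal K;\ x_l\in\mathcal A_l\text{ for all }l].$$
*If $\mathcal R\ge C\log i$, then some $x'\in\mathcal A_j$ satisfies*
$$h(x')\ge\tau_i+\sum g_l\tau_l+\mathcal R-C\log i.$$

*Proof.* Put $\Sigma=\tau_i+\sum g_l\tau_l$. Define $u_j=e^U\mathbf 1_{\mathcal A_j}$ and, backwards in $l$,
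$$u_l(x)=\mathbf 1_{\mathcal A_l}(x)\sum_kk\,p_k(x/l)\,u_{l+1}(x+\delta_k).$$
By Lemma 3.2, $N(x)u_i(x)=e^{\Sigma+\mathcal R+O(1)}$. Since $\tau_{l+1}\le(1+g_l)\tau_l$, the same lemma gives
$$u_l\le C\exp\Big(\tau_l+\sum_{l\le r<j}g_r\tau_r\Big)\le Ce^\Sigma.$$
There are $i^{O(1)}$ types in each generation. Discarding those with $N<l^5$, we obtain from (L)
$$\langle N,u_{l+1}\rangle\ge(1-l^{-2})\langle N,u_l\rangle-i^Ce^\Sigma.$$
Hence $\langle N,u_j\rangle\ge ce^{\Sigma+\mathcal R}$. Take the type that contributes most to this sum. ∎

**Lemma 4.5.** *There are constants $C_0,\varepsilon_1>0$ with the following property. Let $2i\le j\le\min(4i,t_1n)$, $|x|=i$ and $D\ge0$, with $|y(x)|+D\le\varepsilon_1i$. Suppose that*
$$G(x)\ge\mathcal E:=C_0\big(i^{1/3}+(|y(x)|+D)^2/i\big).$$
*Then some type $x'$ of generation $j$ satisfies*
$$G(x')\ge D,\qquad\Big|y(x')-\frac{w_i}{w_j}(V(x)-D)\,e_j\Big|\le i^{1/3}.$$

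*Proof.* Let $s_l=(l-i)/(j-i)$. Define $\zeta_l=(1-s_l)y(x)+c_le_l$, with $c_l$ chosen so that
$$\langle\theta_l,\zeta_l\rangle=(w_i/w_l)(V(x)-s_lD).$$
Lemma 3.4 applies with $R=i^{1/3}$ and $\Delta=C(|y(x)|+D)/i$. Let $(\mathcal A_l)$ be the corresponding tube, and put
$$\tau_l=(w_i/w_l)(V(x)-s_lD+\Gamma i^{1/3}).$$
In the tube, $0\le\tau_l-V_l\le Ci^{1/3}$. By (3.8), $\mathcal R\ge G(x)-\mathcal E/2\ge\mathcal E/2$ if $C_0$ is large. Moreover,
$$\tau_i+\sum g_l\tau_l-\tau_j=\sum\frac{w_l\tau_l-w_{l+1}\tau_{l+1}}{w_{l+1}}\ge D .$$
Lemma 4.4 gives $x'\in\mathcal A_j$ with $h(x')\ge\tau_j+D\ge V(x')+D$. ∎

For a type $x$ with $|x|=i$, put
$$M(x)=i^{1/3}+|x-i\rho|^2/i.$$
Call $x$ *abundant* if $|x-i\rho|\le\varepsilon_0i$ and $\log N(x)\ge A\,M(x)$.

**Proposition 4.6.** *The constants $A$ and $\varepsilon_0$ can be chosen so that, if $x$ is an abundant type of a large enough generation $i$, then:*

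*(a) if $\beta>1/3$, $\ \liminf\Xi_n\ge i^{-\beta}\big(\langle\vartheta,x-i\rho\rangle-CM(x)\big)$;*

*(b) if $\beta\le1/3$, $\ \liminf\Xi_n/B_n\ge-1$.*

*Proof.* **The last generations.** Let $n_1=\lfloor t_1n\rfloor$. Suppose that a type $x'$ of generation $n_1$ has $|y(x')|=o(n)$ and $h(x')\ge-o(n)$. On $[n_1,n]$ we have $g_l=0$ and $z_l\ge c$. So $U\le-cn$ on the tube of radius $\sqrt{n_1}$ around $\zeta\equiv y(x')$. Lemmas 3.4 and 4.4, with $\tau_l=-cn$, give
$$H_n\ge h(x')-C\big(\log n+|y(x')|^2/n\big). \tag{4.5}$$

**Reaching generation $n_1$.** Choose $\alpha$ with $(1-\beta)/2<\alpha<1-\max(\beta,1/3)$. Set
$$\Delta=\sqrt{M(x)/i},\qquad\Delta_l=\Delta\,(i/l)^\alpha,\qquad d_l=l^{1/3}+\Delta_l^2\,l .$$
We shall take $A$ large, and then $\varepsilon_0$ small and $i$ large, so that $\Delta$ is small and $A\Delta\le1$.

Let $n$ be large. Call *stages* the times $i,2i,4i,\dots$, ending with $n_1$, the last ratio being in $[2,4)$. At stage $l$ we apply Lemma 4.5 with $D=Ad_l$. We claim that this produces types $x_l$, with $x_i=x$, such that
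$$G(x_l)\ge Ad_l/4,\qquad|y(x_l)|\le C_1\Delta_l\,l, \tag{4.6}$$
where $C_1$ does not depend on $A$. At $l=i$ this holds for large $n$, because $z_i=0$ and $\psi_i\to\rho$.

Suppose that the construction has been carried out up to stage $l$. Summing over the earlier stages $r$,
$$|w_lV(x_l)-w_iV(x)|\le CA\sum_{r<l}w_rd_r\le CA\Big(w_i\Delta^2i+\sum_{r<l}w_rr^{1/3}\Big). \tag{4.7}$$
The second inequality uses (3.7) and $\beta+2\alpha>1$. Since $1-\alpha>\max(\beta,1/3)$ and $i^{1/3}\le\Delta^2i$, we deduce
$$|V(x_l)|\le C\,(l/i)^{1-\alpha}(\Delta i+A\Delta^2i)\le C\Delta_l\,l.$$
For $l>i$, Lemma 4.5 gives $|y(x_l)|\le C(|V(x_l)|+l^{1/3})$. This proves the second bound in (4.6). We also have $Ad_l\le2\Delta_ll$. So at stage $l$, $\mathcal E\le C_2d_l$ with $C_2$ independent of $A$. If $A\ge4C_2$, Lemma 4.5 applies. The type at the next stage $l'$ has $G\ge Ad_l\ge Ad_{l'}/4$, and the claim follows.

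**Proof of (a).** When $\beta>1/3$, the right side of (4.7) is at most $Cw_iM(x)$. Apply (4.5) to $x_{n_1}$, using $h\ge V$ and (4.6). This gives
$$\Xi_n\ge w_i\big(V(x)-CM(x)\big)-Cw_n\log n.$$
Let $n\to\infty$.

**Proof of (b).** Say that the *level $u$ is reached at generation $l$* if some type $x'$ of that generation satisfies
$$h(x')\ge u,\qquad|y(x')-(u-\Gamma l^{1/3})e_l|\le l^{1/3}.$$
Take $A\ge8\Gamma$. By Lemma 4.5 and (4.6), a level $u=V(x_l)+O(l^{1/3})$ is reached at each stage $l>i$. By (4.7) and (3.7), $|u|\le l^{0.4}$ once $l$ is large, uniformly in $n$. Fix a small $\varepsilon>0$, and then a large such stage $l_0$ that does not depend on $n$.

Suppose that a level $u$ with $|u|\le l^{0.45}$ is reached at generation $l\ge l_0$. Let $1+\varepsilon\le j/l\le1+3\varepsilon$ and $j\le n_1$. Choose $C_3$, independent of $\varepsilon$, such that $\sum_{r=l}^{j-1}\kappa_r\le C_3\varepsilon l^{1/3}/2$. Apply Lemmas 3.5(ii) and 4.4 on $[l,j]$, with
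$$\tau=u-C_3\varepsilon l^{1/3},\qquad\Gamma'=\Gamma-C_3\varepsilon.$$
Here $\mathcal R\ge C_3\varepsilon l^{1/3}-\sum_r\kappa_r-o(l^{1/3})$, and $\tau+\sum_rg_r\tau_r=\tau w_l/w_j$. We obtain a type $x'$ of generation $j$ with
$$h(x')\ge u':=\frac{w_l}{w_j}u-\sum_{r=l}^{j-1}\kappa_r-C\varepsilon^2l^{1/3}.$$
The point $\zeta_j$ of Lemma 3.5(ii) differs from $(u'-\Gamma j^{1/3})e_j$ by $O(\varepsilon l^{1/3})$. So the level $u'$ is reached at generation $j$.

Iterate this step from $l_0$ to $n_1$. By (3.7), the successive levels are $O(l^{0.4})$, so the step always applies. The last level $u$ satisfies
$$w_{n_1}u\ge-O(1)-B_n-C\varepsilon\sum_{r<n}w_rr^{-2/3}.$$
By (4.5), $\Xi_n\ge-(1+C\varepsilon)B_n-O(1)$. Let $\varepsilon\to0$. ∎

### 4.3. Proof of Theorem 4.1

In this subsection, $y$, $V$ and $H$ refer to the horizon $\infty$.

**Producing abundant types.** At the equilibrium, $kp_k(\rho)/\rho_k=me^{-\vartheta_k}$ is not constant in $k$. So Jensen's inequality gives $\log\sum_kkp_k(\rho)>\phi(\rho)=0$.

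Consider an individual of type $x$ at a large generation $i$, with $|y(x)|\le\varepsilon_2i$. Let $L=\lceil C_4M(x)\rceil$, where $C_4$ is large and then $\varepsilon_2$ is small. For $L$ generations, all its descendants have empirical distributions close to $\rho$, so they dominate a fixed supercritical Galton–Watson process. With probability at least $c$, there are then at least $e^{cL}$ descendants of a common type $x'$ at generation $i+L$. Since $|y(x')-y(x)|\le2L$,
$$M(x')\le2M(x)+8L^2/i.$$
Hence $x'$ is abundant, and
$$(i+L)^{-\beta}\big(V(x')-CM(x')\big)\ge i^{-\beta}\big(V(x)-C'M(x)\big). \tag{4.8}$$
By Lévy's zero–one law, if infinitely many individuals have their type in a given deterministic set of such types $x$, then almost surely infinitely many of them produce an abundant type in this way.

By concavity, $\phi>0$ on the segment $(\rho,\rho^*]$. So we can choose $\rho'$ as in Lemma 2.1 with $|\rho'-\rho|<\varepsilon_2$. By Lemma 2.1(ii), almost surely on survival there are abundant types in arbitrarily late generations.

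**Proof of (i).** Propositions 4.3(b) and 4.6(b) give $\Xi_n/B_n\to-1$. For $\beta<1/3$, the integrand is $t^{-\beta-2/3+o(1)}$ near $0$, so the integral converges.

**Proof of (ii).** By Propositions 4.3(a) and 4.6(a),
$$W\ge\limsup\Xi_n\ge\liminf\Xi_n>-\infty.$$
So Proposition 4.3(c) applies. Let $\delta>0$ and $r<W-2\delta$ be rational. Infinitely many individuals have $V(x)\ge r|x|^\beta$ and $M(x)\le2\delta|x|^\beta$; here we use $\beta>1/3$. Since $\beta<1$, they eventually satisfy $|y(x)|\le\varepsilon_2|x|$. By (4.8) and Proposition 4.6(a), $\liminf\Xi_n\ge r-2C'\delta$. Therefore $\Xi_n\to W$.

**Non-degeneracy.** For arbitrarily large $i$, we exhibit an event of $\mathcal F_i$ with positive probability on which $H_i\le-ci$ and $\mathbb P(\text{survival}\mid\mathcal F_i)\ge c$.

If $\nu(0)=0$, let all individuals before generation $i$ have $k_0$ children. Survival is certain, and $H_i=i\log a_{k_0}$. We have $a_{k_0}<1$, because $a$ is strictly increasing and $\langle a,p\rangle=\sum_kp_k=1$.

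If $\nu(0)>0$, let generation $i$ consist of a single set of siblings, of type $i\rho'$. Lemma 2.1(i) bounds the survival probability from below, and $H_i=i\langle\vartheta,\rho'-\rho\rangle+O(1)$. Applying (2.1) with the equilibrium value of $a$ gives
$$0<\phi(\rho')\le-(1-\beta)\langle\vartheta,\rho'-\rho\rangle,$$
so $H_i\le-ci$.

In both cases, (4.1) with $u=ci/2$ shows that, with positive probability, the process survives and $W\le-ci^{1-\beta}/2$. So the law of $W$ given survival has unbounded support. If $\log(Z_n/c_n)$ were tight given survival, the deterministic sequence $(\log c_n-\gamma n)/w(1/n)$ would converge to $W$ in probability. This is impossible. ∎

## 5. Outside the regime (H)

The supermartingale argument of Section 4.1 also shows that the condition $\phi^*>0$ is essentially necessary, as conjectured in [5, Section 5].

**Proposition 5.1.** *If $\phi^*<0$, the process dies out almost surely.*

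*Proof.* The inward derivative of $\phi$ is infinite on the boundary of $\mathcal P$, so $\rho^*$ is an interior critical point. With $a_k=\rho^*_k/p_k(\rho^*)$, this means that
$$\log(k/a_k)+qa_k=\phi^*+q\langle a,\rho^*\rangle\qquad(k\in S).$$
Redefine $U(x)=q\langle a,x-|x|\rho^*\rangle$, and $H_l$ accordingly. For $|x|=l$,
$$\sum_kk\,p_k(x/l)\,e^{U(x+\delta_k)}=e^{\phi^*+U(x)}\big(1+U(x)/l\big).$$
As in Section 4.1, this gives $\mathbb E e^{H_{l+1}/(l+1)}\le e^{\phi^*/(l+1)}\,\mathbb Ee^{H_l/l}$. Since $H_l/l\ge-C$ on $\{Z_l>0\}$, we get $\mathbb P(Z_l>0)\le Cl^{\phi^*}\to0$. ∎

Thus Theorem 4.1 covers all parameters with $m_*<1$ for which survival is possible, except those with $\phi^*=0$. We have not treated the boundary cases $\phi^*=0$ and $m_*=1$. When $\beta\le1/3$, we expect random fluctuations of order $w(1/n)$ beneath the deterministic correction, but we do not prove this.

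## References

1. K. B. Athreya and P. E. Ney. *Branching Processes*. Springer, 1972.
2. J. Berestycki, É. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. arXiv:1203.0513.
3. J. Bertoin and B. Mallein. Reinforced Galton–Watson processes I: Malthusian exponents. arXiv:2306.02476.
4. J. Bertoin and B. Mallein. Reinforced Galton–Watson processes II: Large time behaviors. arXiv:2310.19030.
5. J. Bertoin and B. Mallein. Reinforced Galton–Watson processes III: Empirical offspring distributions. arXiv:2502.15551.
6. É. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. *Phys. Rev. E* 56, 1997.
7. A. Budhiraja and A. Waterbury. Empirical measure large deviations for reinforced chains on finite spaces. *Systems Control Lett.* 169, 2022.
8. N. Champagnat, S. Méléard, S. Mirrahimi and V. C. Tran. From stochastic individual-based models to free-boundary Hamilton–Jacobi equations. arXiv:2604.06516.
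9. K. Fan. Minimax theorems. *Proc. Nat. Acad. Sci. USA* 39, 1953.
10. W. W. Hager. Lipschitz continuity for constrained processes. *SIAM J. Control Optim.* 17, 1979.
11. M. Magill and J. Scheinkman. Stability of regular equilibria and the correspondence principle for symmetric variational problems. *Internat. Econom. Rev.* 20, 1979.
12. P. Maillard and O. Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. arXiv:1307.3583.
13. B. Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. arXiv:1307.4496.
14. J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Power-like delay in time inhomogeneous Fisher–KPP equations. *Comm. Partial Differential Equations* 40, 2015.
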